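# An explicit graph with few paths of length k between any two vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon proved that there are graphs with $n$ vertices, $\Omega_k(n^{1+1/k})$ edges and only $O_k(1)$ paths of length $k$ between any two vertices. We give an explicit construction, with a short self-contained proof that uses only linear algebra and formal derivatives of polynomials.

## 1. Introduction

Let $\theta_{k,\ell}$ consist of $\ell$ internally disjoint paths of length $k$ with the same endpoints.

**Previous results.** Faudree and Simonovits [6] proved that $\mathrm{ex}(n,\theta_{k,\ell})=O_{k,\ell}(n^{1+1/k})$. Explicit constructions of matching order are known for $k=2$ (Klein), for $k=3,5$ (Benson [1]; see also Wenger [10]), and for $k=4$, $\ell\ge3$ (Verstraëte and Williford [9]).

Conlon [5], using Bukh's random algebraic method [2], obtained a matching lower bound for every $k$ when $\ell$ is large. His graphs have boundedly many paths of length $k$, disjoint or not, between any two vertices. Bukh and Conlon [3] extended the method to balanced rooted trees, and Bukh and Tait [4] studied the dependence on $\ell$.

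Every proof for general $k$ that I know of chooses random polynomials, estimates a high moment of the number of paths, and applies a dichotomy derived from the Lang–Weil bound and the decomposition of varieties into components. Apart from [5], this account is from memory, as I could not search the literature.

**What is new.** We prove Conlon's theorem, in its stronger form, without any of these ingredients.

> **Theorem.** Let $k\ge2$. For every $n\ge2$ there is an explicit graph with $n$ vertices and at least $\frac1{16}n^{1+1/k}$ edges in which any two vertices are joined by at most $3^{k(k-1)}$ paths of length $k$. In particular,
> $$\mathrm{ex}(n,\theta_{k,\ell})\ge \tfrac1{16}\,n^{1+1/k}\qquad\text{for all }\ell>3^{k(k-1)}.$$

This bound on the number of paths is better than the $k^{O(k^2)}$ that Conlon suggested heuristically and noted was out of reach of his method.

Our graph is defined by linear equations whose coefficients depend on a parameter $t$, which we take to be a square. In characteristic 2, squares behave like constants under differentiation. This makes it easy to see that every path is a nonsingular solution of its defining equations, and a dimension count bounds the number of such solutions.

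**Credit for ideas.** Defining graphs by triangular systems of equations follows Wenger [10] and Lazebnik and Ustimenko [8], and our equations resemble those of the graphs $D(k,q)$ in [8]. For $k=2$ we recover the Cayley graph of the familiar set $\{(x,x^3):x\neq0\}$ from BCH codes. Using the vanishing derivative of the Frobenius map is a classical device, as in Lang [7]. Lemma 2 is a classical weak form of Bézout's theorem, for which elementary arguments are known (see Wooley [11]). We prove it in full, so no outside result is needed.

## 2. The graph

Let $q\ge2$ be a power of $2$ and let $F=\mathbb F_q$. For $t\in F$ and $u,v\in F^k$, write $u\sim_t v$ if

$$u_i+tu_{i-1}=v_i+tv_{i-1}\qquad(i\text{ even},\ 2\le i\le k),\tag{A}$$

$$u_i+tu_{i-1}=u_{i+1}+v_{i+1}\qquad(i\text{ even},\ 2\le i<k).\tag{B}$$

There are $k-1$ equations in all. By (A), the relation $\sim_t$ is symmetric. Given $t$, $u$ and $v_1$, there is exactly one solution $v$, since the equations determine $v_2,v_3,\dots,v_k$ in turn.

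**Definition.** The graph $G_q$ has vertex set $F^k$. Vertices $u$ and $v$ are adjacent if
$$u_1\ne v_1\quad\text{and}\quad u\sim_t v\ \text{ for }\ t=(u_1+v_1)^2 .$$
We call $t$ the *label* of the edge $uv$.

Each vertex $u$ has exactly one neighbour $v$ for each value $v_1\neq u_1$, so $G_q$ is $(q-1)$-regular. Since squaring is injective on $F$, distinct edges at a vertex have distinct labels.

## 3. Two lemmas

Superscripts on vectors are indices.

**Lemma 1.** *Suppose that $w^0,\dots,w^k\in F^k$ satisfy*
$$0=w^0\sim_{t_1}w^1\sim_{t_2}\cdots\sim_{t_k}w^k=0,$$
*where $t_j\ne t_{j+1}$ for $1\le j<k$. Then every $w^j$ is zero.*

*Proof.* Define the *height* $h(u)$ of $u\in F^k$ to be the least even integer $h\ge0$ such that all coordinates of $u$ with index greater than $h$ vanish.

If $u\sim_t v$, then $h(v)\le h(u)+2$. Indeed, the left sides of (A) and (B) vanish for $i\ge h(u)+2$. So (B) shows that the odd-indexed coordinates of $v$ beyond $h(u)+2$ vanish, and then (A) shows the same for the even-indexed ones. Applying this from both ends of the chain gives
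$$h(w^j)\le 2\min(j,k-j)\le k.\tag{1}$$

Let $u=w^j$ have the largest height $h$ in the chain, and suppose that $h>0$. Then $0<j<k$. Let $(v,t)$ be either $(w^{j-1},t_j)$ or $(w^{j+1},t_{j+1})$, so that $u\sim_t v$. We claim that
$$u_h+tu_{h-1}=0.$$

- If $h<k$, then $u_{h+1}=v_{h+1}=0$ by maximality of $h$, and the claim follows from (B).
- If $h=k$, then (1) forces $j=k/2$ and $h(v)\le k-2$, and the claim follows from (A).

The claim holds for two different values of $t$, so $u_{h-1}=u_h=0$. This contradicts $h(u)=h$. ∎

Call a common zero $z\in F^m$ of $f_1,\dots,f_m\in F[X_1,\dots,X_m]$ *simple* if the Jacobian matrix $(\partial f_i/\partial X_j)$ is invertible at $z$.

**Lemma 2.** *If $f_1,\dots,f_m$ have degree at most $d$, then they have at most $d^m$ simple common zeros.*

*Proof.* Let $z_1,\dots,z_s$ be the simple zeros. For each $i$, choose a product $g_i$ of $s-1$ affine-linear polynomials that equals $1$ at $z_i$ and $0$ at the other $z_j$. For $\alpha\in\mathbb Z_{\ge0}^m$, write $f^\alpha=f_1^{\alpha_1}\cdots f_m^{\alpha_m}$ and $|\alpha|=\alpha_1+\dots+\alpha_m$.

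We claim that the formal polynomials $g_if^\alpha$ are linearly independent over $F$. Suppose that $\sum c_{i,\alpha}\,g_if^\alpha=0$ is a nontrivial relation, and choose $c_{j,\beta}\ne0$ with $|\beta|$ minimal. Translate the variables so that $z_j=0$. Then $f_1,\dots,f_m$ have no constant terms, and their linear parts $L_1,\dots,L_m$ are linearly independent. The constant term of $g_i$ is $1$ if $i=j$ and $0$ otherwise. Hence the homogeneous part of degree $|\beta|$ of the relation is
$$\sum_{|\alpha|=|\beta|}c_{j,\alpha}L^\alpha=0.$$
After an invertible linear change of variables, the $L^\alpha$ are distinct monomials. So $c_{j,\beta}=0$, a contradiction.

The polynomials $g_if^\alpha$ with $|\alpha|\le N$ have degree at most $dN+s$. Comparing dimensions gives
$$s\binom{N+m}{m}\le\binom{dN+s+m}{m}.$$
Dividing by $\binom{N+m}{m}$ and letting $N\to\infty$ yields $s\le d^m$. ∎

## 4. Proof of the theorem

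**Counting paths.** Fix vertices $v^0$ and $v^k$ of $G_q$, and regard the coordinates of $v^1,\dots,v^{k-1}$ as $k(k-1)$ unknowns. Every path $v^0v^1\cdots v^k$ is a solution of
$$v^{j-1}\sim_{T_j}v^j\quad(1\le j\le k),\qquad\text{where }T_j=(v^{j-1}_1+v^j_1)^2.\tag{2}$$
This is a system of $k(k-1)$ polynomial equations of degree at most $3$. We show that every path is a simple zero of it.

Take a path with edge labels $t_1,\dots,t_k$. Consecutive labels are distinct, as noted in Section 2. Let $(w^1,\dots,w^{k-1})$ lie in the kernel of the Jacobian at this path, and put $w^0=w^k=0$, since the endpoints are fixed.

Each equation in (2) has the form
$$P(v^{j-1},v^j)+T_j\,Q(v^{j-1},v^j)=0,$$
where $P$ and $Q$ are linear forms. *All partial derivatives of $T_j$ vanish, because $T_j$ is a square and the characteristic is $2$.* The corresponding row of the Jacobian therefore gives
$$P(w^{j-1},w^j)+t_j\,Q(w^{j-1},w^j)=0.$$
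Together these equations say exactly that $w^{j-1}\sim_{t_j}w^j$ for every $j$. By Lemma 1 all the $w^j$ vanish, so the Jacobian is invertible.

By Lemma 2, at most $3^{k(k-1)}$ paths of length $k$ join $v^0$ to $v^k$.

**Counting edges.** If $n\ge2^k$, let $q$ be the power of $2$ with $q\le n^{1/k}<2q$. Take $\lfloor n/q^k\rfloor$ disjoint copies of $G_q$, and add isolated vertices to make $n$ in total. The bound on paths still holds. At least $n/2$ vertices have degree $q-1\ge q/2>n^{1/k}/4$, so there are at least $n^{1+1/k}/16$ edges.

If $2\le n<2^k$, then $n^{1/k}<2$, and a matching with $\lfloor n/2\rfloor$ edges suffices. ∎

## References

1. C. T. Benson, Minimal regular graphs of girths eight and twelve, *Canad. J. Math.* 18 (1966).
2. B. Bukh, Random algebraic construction of extremal graphs, *Bull. London Math. Soc.* 47 (2015).
3. B. Bukh and D. Conlon, Rational exponents in extremal graph theory, *J. Eur. Math. Soc.* 20 (2018).
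4. B. Bukh and M. Tait, Turán numbers of theta graphs, *Combin. Probab. Comput.* 29 (2020).
5. D. Conlon, Graphs with few paths of prescribed length between any two vertices, *Bull. London Math. Soc.* 51 (2019).
6. R. J. Faudree and M. Simonovits, On a class of degenerate extremal graph problems, *Combinatorica* 3 (1983).
7. S. Lang, Algebraic groups over finite fields, *Amer. J. Math.* 78 (1956).
8. F. Lazebnik and V. A. Ustimenko, Explicit construction of graphs with an arbitrary large girth and of large size, *Discrete Appl. Math.* 60 (1995).
9. J. Verstraëte and J. Williford, Graphs without theta subgraphs, *J. Combin. Theory Ser. B* 134 (2019).
10. R. Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s, *J. Combin. Theory Ser. B* 52 (1991).
11. T. D. Wooley, A note on simultaneous congruences, *J. Number Theory* 58 (1996).
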